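\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\E}{{\rm E}}
\renewcommand{\P}{{\rm P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vc}[1]{{\boldsymbol #1}}
\newcommand{\vpi}{\vc\pi}
\newcommand{\vone}{\vc 1}
\newcommand{\ind}{\mathbb{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Poisson's equation for multidimensional quasi-birth-and-death processes:\\ corrected diffusion approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Poisson's equation in heavy traffic for quasi-birth-and-death processes (QBDs) with any number of unbounded levels, when the boundary acts as in an open network of queues. We obtain two-term expansions, with a polynomial remainder, for the solution, the stationary reward and the asymptotic variance. The first term is that of a reflected Brownian motion. The second is determined by the Brownian problem and by finite matrix computations, with one ordinary QBD for each face of the orthant.

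This extends the corrected diffusion approximation from the single queue to networks with Markovian arrivals and phase-type services, and gives their mean queue lengths with an absolute error that tends to zero. An example with two queues shows that, in general, the expansion has no third term of integer order.
\end{abstract}

\section{Introduction}

For a Markov chain with transition matrix $P$ and reward vector $\vc g$, Poisson's equation reads
\begin{equation}\label{e:poisson}
(I-P)\vc h=\vc g-\omega\vone .
\end{equation}
The scalar $\omega$ is the stationary reward. The vector $\vc h$ measures the effect of the initial state, and it determines asymptotic variances and sensitivities. Dendievel, Latouche and Liu~\cite{dll} solve (\ref{e:poisson}) for QBDs with one level and finitely many phases, and their analysis is extended by Bini {\em et al.}~\cite{bdlm} and Liu {\em et al.}~\cite{llz}. A network of queues has several levels, and these formulas no longer apply. One then resorts to fluid approximations, as in Meyn~\cite{meyn}, or to truncation, as in Mahdian {\em et al.}~\cite{mgl}.

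The processes considered here have $d\ge1$ levels and $m<\infty$ phases. A state is a pair $(q,j)$ in $\mathbb Z_+^d\times\{1,\dots,m\}$, and the transition probabilities are
\begin{equation}\label{e:P}
P_\eps\big((q,j),(q+k,j')\big)=A^{b(q)}_k(\eps)_{jj'},\qquad k\in\{-1,0,1\}^d,
\end{equation}
where $b(q)=\{i:q_i=0\}$. The blocks are smooth functions of a parameter $\eps\ge0$, which is the distance to critical load. We assume that all levels become critical at the same rate and that the reflection at the boundary is given by an M-matrix; see Section~\ref{s:qbd} for the precise conditions. The main example is an open network of single-server stations with Markovian arrival processes and phase-type services.

As $\eps\to0$, the scaled level $x=\eps q$ behaves like a reflected Brownian motion. For generalized Jackson networks, convergence of the stationary distributions is proved by Gamarnik and Zeevi~\cite{gz}, Budhiraja and Lee~\cite{bl09} and Braverman {\em et al.}~\cite{bdm}. A comparison of generators would give more, but it requires bounds on the derivatives of the solution of the Brownian Poisson equation. Braverman and Scully~\cite{bs} record these as an open problem, already for two queues in tandem.

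Much more is known in one dimension. Siegmund~\cite{siegmund} finds the first correction to the Brownian approximation of a random walk, Asmussen~\cite{asm89} treats a Markovian environment, and Blanchet and Glynn~\cite{bg} obtain a complete expansion in powers of $\eps$. Higher-order approximations are derived by Stein's method in \cite{bdf,cmm}. We know of no rigorous counterpart of Siegmund's correction for networks.

Our purpose is to obtain that correction in every dimension, for both unknowns in (\ref{e:poisson}). If the reward is a smooth function $g(\eps q)$, we show that, for some $\gamma>0$,
\begin{align*}
\omega_\eps&=\nu g+\eps\Big(\nu(L_1h_0)+\sum_{1\le i\le d}\nu_i(M_ih_0)\Big)+O(\eps^{1+\gamma}),\\
\eps^2\vc h_\eps(q,j)&=h_0(x)+\eps\big(\zeta(j)\cdot\nabla h_0(x)+h_1(x)\big)+O(\eps^{1+\gamma}).
\end{align*}
Here $\nu$ and $\nu_i$ are the stationary and boundary measures of the reflected Brownian motion, and $h_0$ and $h_1$ solve Brownian Poisson equations. The vectors $\zeta(j)$ and the differential operators $L_1$ and $M_i$ are computed from matrices of order $m$. The coefficients of $M_i$ come from the matrix $G$ of an ordinary QBD attached to the $i$th face, and the solution formula of \cite{dll} provides the boundary layer along that face.

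In Section~\ref{s:rbm} we prove that $h_0$ has bounded second derivatives up to the edges of the orthant. In Section~\ref{s:qbd} we define $L_1$ and $M_i$, and we show that the QBD spends little time near the edges. The deviation matrix is bounded in Section~\ref{s:dev}, and the expansions are proved in Section~\ref{s:pert}. We apply them to networks in Section~\ref{s:appl}. We also show there that $\gamma$ cannot be chosen independently of the model, so that the complete expansion of \cite{bg} has no general analogue when $d=2$.

The general scheme combines two known methods: perturbed test functions (Kushner~\cite{kushner}), and the comparison of generators through Schauder estimates (Gurvich~\cite{gurvich}). Throughout, $\eps$ is sufficiently small, and $C$ and $c$ are positive constants which may change from line to line but depend neither on $\eps$ nor on the state.

\section{Reflected Brownian motion}\label{s:rbm}

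Let $S=\mathbb R_+^d$, with faces $S_i=\{x\in S:x_i=0\}$. We measure the distance to the edges by
\[
r(x)=\min\{1,\ \min_{i<j}(x_i+x_j)\}.
\]
Let $R$ be a nonsingular M-matrix, that is, $R_{ij}\le0$ for $i\ne j$ and $R^{-1}\ge0$, and denote its columns by $R_i$.

For every continuous path $X$ with $X(0)\in S$ there is a unique continuous nondecreasing $Y$, with $Y(0)=0$, such that $Z=X+RY$ stays in $S$ and $Y_i$ increases only when $Z_i=0$. The map $X\mapsto(Z,Y)$ is Lipschitz for the supremum norm on $[0,t]$, uniformly in $t$. Furthermore, $Y$ is the {\em least} nonnegative nondecreasing path with $X+RY\ge0$, and so it is a convex function of $X$. See Harrison and Reiman~\cite{hr} and Chen and Yao~\cite[Chapter 7]{cy}.

We take $X(t)=x-R\theta t+B(t)$, where the vector $\theta$ is strictly positive and $B$ is a Brownian motion with positive definite covariance $\Sigma$. The process $Z$ has a unique stationary distribution $\nu$ (Harrison and Williams~\cite{hw}), and its boundary measures are $\nu_i(g)=\E_\nu\int_0^1g(Z)\,\ud Y_i$. Its generator, semigroup and resolvent are
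\[
L=\tfrac12\,{\rm tr}(\Sigma D^2)-R\theta\cdot\nabla,\qquad H_tg(x)=\E_xg(Z(t)),\qquad U=\int_0^\infty e^{-t}H_t\,\ud t .
\]
Define $\ell(x)=\vone\cdot R^{-1}x=\sum_jw_jx_j$, so that $w_j>0$ and $\ell(R_i)=1$. We use the weight $v=e^{a\ell}$ and the norms
\[
\|g\|_v=\sup|g|/v,\qquad \|g\|_{1,v}=\|g\|_v+\|\nabla g\|_v,
\]
the second one for locally Lipschitz functions. The exponent $a$ is any fixed number in $(0,a_0]$, where $a_0$ is chosen small enough in Lemmas~\ref{t:erg} and~\ref{t:boundary}.

We need Harris's theorem in the following form. Suppose that a Markov kernel $T$ satisfies $Tv\le v/2+C_0$, and that $T(z,\cdot)$ and $T(z',\cdot)$ have a common part of mass at least $c_0>0$ whenever $v(z),v(z')\le8C_0$. Then $T$ has a unique invariant law, to which $T^n$ converges geometrically in the $v$-norm, with constants that depend only on $C_0$ and $c_0$. See Hairer and Mattingly~\cite{hm}, whose proof uses the minorization in this pairwise form only.

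The geometric ergodicity of $Z$ is due to Budhiraja and Lee~\cite{bl07}. We verify it for the present weight.

\begin{lemma}\label{t:erg}
One has $(\E_xv(Z(t))^4)^{1/4}\le Ce^{t/4}v(x)$, and $U^nv\le v/4+C$ for some $n\ge2$. Uniformly for $x$ in a bounded set, $U(x,\cdot)$ dominates a positive multiple of Lebesgue measure on $[1,2]^d$. Consequently, $\|U^ng-\nu g\|_v\le Ce^{-cn}\|g\|_v$ for all $n$.
\end{lemma}

\begin{proof}
Let $B^*(t)=\max_{t'\le t}|B(t')|$, and let $x_k$ be the largest coordinate of $x$. The path
\[
Y^*(t)=\theta t-\min(\theta_kt,x_k/R_{kk})\,e_k+B^*(t)R^{-1}\vone
\]
is nondecreasing, and $X+RY^*\ge0$. Hence $Y\le Y^*$ and
\[
\ell(Z(t))\le\ell(x)-\min(\theta_kt,x_k/R_{kk})+CB^*(t).
\]
The $L^4$ norm of $e^{aCB^*(t)}$ is at most $Ce^{Ca^2t}$. With $\theta_*=\min_i\theta_i$ and $a_0$ small, we obtain
\[
(\E_xv(Z(t))^4)^{1/4}\le Cv(x)\big(e^{-a\theta_*t/2}+e^{t/4-c|x|}\big).
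\]
This gives the first claim. For the second, we integrate against the Erlang density of order $n$, and take first $n$ and then $|x|$ large.

With positive probability, $B(t)-R\theta t$ stays close to $2t\vone$ on $[0,1]$. By the Lipschitz property, $Z(1)$ then lies in a fixed compact subset of the interior of $S$. From there, the motion killed at the boundary has a density bounded below on $[1,2]^d$ at all times in $[1,2]$. The last claim follows from Harris's theorem.
\end{proof}

The next theorem is the analytic basis of the paper. First derivatives of the reflected process are studied by Lipshutz and Ramanan~\cite{lipram} and used by Lu and Zhu~\cite{lz}; what we add is the bound on second derivatives. The proof combines the convexity of $Y$ with a symmetric form of coupling by change of measure, a technique found in Arnaudon {\em et al.}~\cite{atw}.

\begin{theorem}\label{t:hess}
One has $\|Ug\|_{1,v}\le C\|g\|_v$. If $\|g\|_{1,v}<\infty$, then $f=Ug$ is $C^1$ on $S$ and $C^2$ in its interior, and
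\[
f-Lf=g,\qquad R_i\cdot\nabla f=0\ \mbox{ on }S_i,\qquad \|D^2f\|_v\le C\|g\|_{1,v}.
\]
\end{theorem}

\begin{proof}
{\em The coupling.} Take $x\pm\eta\in S$ with $0<|\eta|\le1$, and a time $T\ge|\eta|^2$. Let $(Z^\pm,Y^\pm)$ be the reflections of the paths
\[
X(t)\pm\Big(\eta+\int_0^t\alpha(t')\,\ud t'\Big),\qquad\mbox{where}\quad\alpha(t)=-\frac{Z^+(t)-Z^-(t)}{2(T-t)} .
\]
By Picard iteration, this system has an adapted solution on $[0,T)$. The difference $V=Z^+-Z^-$ is continuous and of locally finite variation, with
\[
\ud V=-(T-t)^{-1}V\,\ud t+R\,\ud(Y^+-Y^-).
\]
The measure $\ud V_j$ does not charge $\{V_j=0\}$. Thus $\ud|V_j|=\sigma_j\ud V_j$, where $\sigma_j=\pm1$ is the sign of $V_j$ and may be chosen freely on $\{V_j=0\}$. We have $\sigma_i\,\ud(Y_i^+-Y_i^-)\le0$ on $\{V_i\ne0\}$, and we choose $\sigma_i$ so that this also holds on $\{V_i=0\}$.

Since $w_iR_{ii}-\sum_{j\ne i}w_j|R_{ji}|=1$, the sum $\sum_jw_j\sigma_jR_{ji}$ has the sign of $\sigma_i$. Reflection therefore cannot increase $\sum_jw_j|V_j|$, and
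\[
\sum_jw_j|V_j(t)|\le(1-t/T)\sum_jw_j|V_j(0)| .
\]
It follows that $|\alpha|\le C|\eta|/T$, that $Z^+(T)=Z^-(T)$, and that $|Z^+-Z|\le C|\eta|$.

By Girsanov's theorem, $H_Tg(x\pm\eta)=\E[\Lambda^\pm g(Z^+(T))]$, where
\[
\Lambda^\pm=\exp(\mp N_T-\tfrac12\langle N\rangle_T),\qquad N_t=\int_0^t\Sigma^{-1}\alpha\cdot\ud B .
\]
As $\langle N\rangle_T\le C|\eta|^2/T\le C$, we have in $L^2$
\begin{equation}\label{e:girs}
\|\Lambda^+-\Lambda^-\|_2\le C|\eta|/\sqrt T,\qquad\|\Lambda^++\Lambda^--2\|_2\le C|\eta|^2/T .
\end{equation}

{\em First differences.} By (\ref{e:girs}) and Lemma~\ref{t:erg},
\[
|H_Tg(x+\eta)-H_Tg(x-\eta)|\le C\|g\|_v\,v(x)e^{T/4}|\eta|/\sqrt T .
\]
This also holds, trivially, for $T<|\eta|^2$. Integration in $T$ proves the first claim.

{\em Second differences.} Let $\|g\|_{1,v}\le1$, and write $\Delta\phi=\phi(x+\eta)+\phi(x-\eta)-2\phi(x)$. With all processes evaluated at time $T$,
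\begin{equation}\label{e:second}
\Delta H_Tg=\E[(\Lambda^++\Lambda^-)(g(Z^+)-g(Z))]+\E[(\Lambda^++\Lambda^--2)(g(Z)-g(x))].
\end{equation}
We have $\|g(Z)-g(x)\|_2\le Cv(x)e^{T/4}(\sqrt T+T)$, so the last term is at most $Cv(x)|\eta|^2e^{T/4}(1+T^{-1/2})$ in absolute value.

The average of the two driving paths is $X$, and so $\bar Y=\frac12(Y^++Y^-)-Y$ is nonnegative by convexity. Since $Z^+=Z^-$ at time $T$, we have $Z^+-Z=R\bar Y$, and $\ell(R\bar Y)=\sum_i\bar Y_i$. Hence
\[
|g(Z^+)-g(Z)|\le Cv(Z)\,\ell(Z^+-Z)\le C\big(v(Z^+)-v(Z)\big).
\]
We insert this in (\ref{e:second}), and then use (\ref{e:second}) with $v$ in place of $g$. This gives
\begin{equation}\label{e:dom}
|\Delta H_Tg|\le C\Delta H_Tv+Cv(x)|\eta|^2e^{T/4}(1+T^{-1/2}).
\end{equation}
The function $H_Tv$ is convex, because $\ell(Z)=\ell(X)+\sum_iY_i$ is convex in $x$. Thus (\ref{e:dom}) also holds for $T<|\eta|^2$, where the Lipschitz property gives $|\Delta H_Tg|\le Cv(x)|\eta|$. Integrating in $T$, we obtain
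\begin{equation}\label{e:domU}
|\Delta Ug|\le C\Delta Uv+Cv(x)|\eta|^2.
\end{equation}

On a ball inside $S$, It\^o's formula and the strong Markov property identify $f$ with the classical solution of $f-Lf=g$ having the same boundary values. The same applies to $Uv$, so that ${\rm tr}(\Sigma D^2Uv)=O(v)$. Since $Uv$ is convex, $D^2Uv=O(v)$, and (\ref{e:domU}) gives $D^2f=O(v)$. In particular, $\nabla f$ extends continuously to $S$.

{\em The boundary condition.} Let $x\in S_i$ have its other coordinates positive. Almost surely, $Y_i(t)>0$ for all $t>0$. For small $\delta$, the path started at $x+\delta R_i$ is equal to $Z+(\delta-Y_i)^+R_i$ as long as the other coordinates stay away from zero. Thus, for each $t>0$, it almost surely coincides with $Z$ at time $t$ when $\delta$ is small enough. By dominated convergence, $R_i\cdot\nabla f(x)=0$, and this extends to $S_i$ by continuity.
\end{proof}

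We say that $g$ is {\em admissible} if $\|g\|_{1,v}<\infty$ and $g$ is $C^4$ on $\{x\in S:r(x)>0\}$, with $|D^kg|\le Cvr^{-k}$ for $k\le4$. Polynomials are admissible.

\begin{corollary}\label{t:h0}
If $g$ is admissible, then $h_0=\sum_{n\ge1}U^n(g-\nu g)$ satisfies
\[
Lh_0=\nu g-g,\qquad R_i\cdot\nabla h_0=0\ \mbox{ on }S_i,\qquad\nu h_0=0 .
\]
Moreover, $\|h_0\|_{1,v}<\infty$ and $h_0$ is $C^5$ on $\{r>0\}$, with
\begin{equation}\label{e:higher}
|D^kh_0|\le Cv\,r^{2-k},\qquad2\le k\le5 .
\end{equation}
In particular, $h_0$ is admissible.
\end{corollary}

\begin{proof}
The series converges by Lemma~\ref{t:erg}, and $h_0=U(h_0+g-\nu g)$. Two applications of Theorem~\ref{t:hess} give everything except the derivatives of order $k\ge3$.

Fix $x$, and write $r=r(x)$. If all coordinates of $x$ exceed $r/8$, consider the ball of radius $r/16$ centered at $x$. Otherwise, consider the half-ball of radius $r/2$ centered at the projection of $x$ on the nearest face; it meets no other face. Subtract from $h_0$ its affine Taylor polynomial at the center. The difference is $O(vr^2)$, and it still satisfies the boundary condition on the flat part of the half-ball. Its image under $L$ has derivatives $O(vr^{-k})$ of order $k\le4$.

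We now rescale to unit radius and apply the Schauder estimates, in the interior or for the oblique derivative problem on a flat boundary (Gilbarg and Trudinger~\cite[Sections 6.1, 6.4 and 6.7]{gt}). All coefficients are constant, so higher derivatives at the boundary are obtained by tangential differentiation and from the equation.
\end{proof}

\section{The case of multidimensional QBDs}\label{s:qbd}

Define the matrix polynomials $A^b_{(n)}(s)$, for $s\in\mathbb R^d$, by
\[
\sum_kA_k^b(\eps)e^{\eps k\cdot s}=\sum_{0\le n\le3}\eps^nA^b_{(n)}(s)+O(\eps^4).
\]
The {\em free chain} is the chain on $\mathbb Z^d\times\{1,\dots,m\}$ which uses the blocks $A_k^\emptyset$ everywhere. Our first assumption is the following.
\begin{itemize}
\item[(A1)] For $\eps=0$, the free chain is irreducible and has zero mean drift.
\end{itemize}
The stochastic matrix $A=A^\emptyset_{(0)}$ is then irreducible. Let $\vc\mu$ be its stationary vector and let $(I-A)^\#$ be the group inverse of $I-A$. Starting from $\vc u_0=\vone$, we define for $n=1,2,3$
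\begin{equation}\label{e:rec}
\vc u_n=(I-A)^\#\sum_{1\le l\le n}A^\emptyset_{(l)}\vc u_{n-l},\qquad
\vc\xi^b_n=\sum_{0\le l\le n}A^b_{(l)}\vc u_{n-l}-\vc u_n .
\end{equation}
These are vectors of polynomials in $s$, of degree at most $n$ and without constant term. Since $(I-A)(I-A)^\#=I-\vone\vc\mu$, the vectors $\vc\xi_n^\emptyset$ are multiples of $\vone$, and we may write
\[
\vc\xi_1^\emptyset=\vc0,\qquad\vc\xi_2^\emptyset=L(s)\vone,\qquad\vc\xi_3^\emptyset=L_1(s)\vone .
\]
We identify a polynomial with the differential operator obtained by replacing $s$ with $\nabla$.

Write $\vc u_1(s)_j=\zeta(j)\cdot s$, and denote the chain by $(Q,J)$. Then $\vc\xi_1^b(s)$ is the vector of mean increments of $s\cdot(Q+\zeta(J))$ at $\eps=0$. In particular, $Q+\zeta(J)$ is a martingale for the free chain. The quadratic part of $L(s)$ is $\frac12s\cdot\Sigma s$, where $\Sigma$ is the stationary covariance of the increments of that martingale; it is positive definite by irreducibility. The linear part is given by the derivative in $\eps$ of the mean drift. Our other assumptions are as follows.
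\begin{itemize}
\item[(A2)] There are a nonsingular M-matrix $R$ and strictly positive vectors $\vc y_i^b$ such that $\vc\xi_1^b(s)=\sum_{i\in b}(R_i\cdot s)\,\vc y_i^b$ for all $b$.
\item[(A3)] $L(s)=\frac12s\cdot\Sigma s-R\theta\cdot s$, with $\theta$ strictly positive.
\end{itemize}
Thus $L$ is the operator of Section~\ref{s:rbm}. We write $\vc y_i=\vc y_i^{\{i\}}$.

To the face $S_i$ we attach the ordinary QBD with level $q_i$ and blocks
\[
\hat A_l=\sum_{k:k_i=l}A_k^\emptyset(0),\qquad\hat B_l=\sum_{k:k_i=l}A_k^{\{i\}}(0),
\]
the latter being used at level $0$. Let $G_i$ be the minimal nonnegative solution of $G=\hat A_{-1}+\hat A_0G+\hat A_1G^2$, and let $P_i^*=\hat B_0+\hat B_1G_i$. Both matrices are stochastic, because the drift is zero (Latouche and Ramaswami~\cite{lr99}).

\begin{lemma}\label{t:face}
There is a unique row vector $\vc p_i$ with $\vc p_iP_i^*=\vc p_i$ and $\vc p_i\vc y_i=1$. The powers of $G_i$ converge geometrically to a matrix with identical rows.
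\end{lemma}

\begin{proof}
By (A1), all states above some level $n_0$ communicate without visiting level $0$. For $n>n_0$, the rows of $G_i^n$ therefore have the same support, which proves the second claim.

The levels above $n_0$ are accessible from every state. Otherwise, there would be a finite closed communicating class, on which $Q_i+\zeta_i(J)$ has zero stationary drift. That drift is strictly positive at level $0$ by (A2), and zero elsewhere. The class would thus avoid level $0$, and $Q_i$ would remain bounded in the free chain, contrary to (A1). Hence some state of level $0$ is accessible from all states, and $P_i^*$ has a single recurrent class.
\end{proof}

The boundary operators of our expansion are
\begin{equation}\label{e:M}
M_i(s)=\vc p_i\big(\vc\xi_2^{\{i\}}(s)-L(s)\vone\big).
\end{equation}

From now on, a function $\phi$ on $S$ is also regarded as a function of the state, through $x=\eps q$. For a vector $\vc y$ indexed by the phases, $\vc y\phi$ is the function $y_j\phi(\eps q)$. We write $b=b(q)$, and $\ind_\partial$ is the indicator of $\{b\ne\emptyset\}$. The analogues of $L$ and $U$ are
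\[
\LL=\eps^{-2}(P_\eps-I),\qquad K=(I-\LL)^{-1}=(1-\beta)\sum_{n\ge0}\beta^nP_\eps^n,\qquad\beta=(1+\eps^2)^{-1}.
\]

Define $\phi^{[n]}=\sum_{0\le l\le n}\eps^l\vc u_l(\nabla)\phi$. Let $|\phi|_n(x)$ be the supremum of the derivatives of $\phi$ of order at most $n$, over the points of $S$ within distance $\sqrt d\,\eps$ of $x$. Taylor's formula and (\ref{e:rec}) give
\begin{equation}\label{e:taylor}
\LL\phi^{[n]}=\sum_{1\le l\le n}\eps^{l-2}\vc\xi_l^b(\nabla)\phi+O(\eps^{n-1}|\phi|_{n+1}),\qquad n=1,2,3.
\end{equation}
For $n=1$, it suffices that $\nabla\phi$ be locally Lipschitz. In particular,
\begin{equation}\label{e:two}
\LL\phi^{[2]}=\begin{cases}L\phi+O(\eps|\phi|_3)&\mbox{if }b=\emptyset,\\[2pt]
\eps^{-1}\sum_{i\in b}\vc y_i^b\,R_i\cdot\nabla\phi+O(|\phi|_2)&\mbox{if }b\ne\emptyset.\end{cases}
\end{equation}

\begin{lemma}\label{t:boundary}
One has
\[
Kv\le Cv,\qquad K(v\ind_\partial)\le C\eps v,\qquad K(v\ind[x_i\le\delta])\le C\delta v\quad\mbox{for }\delta\ge\eps .
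\]
Moreover, if $\|F\|_v<\infty$, then
\begin{equation}\label{e:dynkin}
K\LL F=KF-F=O(\|F\|_v\,v).
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi=\exp(a\sum_jw_j(x_j+2e^{-x_j}))$ is comparable to $v$. If $a_0$ is small, then $L\phi\le\phi/4$. Since $R_{ji}\le0$ for $j\ne i$, we have on $S_i$
\[
R_i\cdot\nabla\phi=a\phi\Big(1-2\sum_jw_jR_{ji}e^{-x_j}\Big)\le-a\phi .
\]
By (\ref{e:two}), $(I-\LL)\phi^{[2]}\ge cv(1+\eps^{-1}\ind_\partial)$. As $\phi^{[2]}\ge0$, iterating this inequality gives the first two bounds. They imply that $\beta^nP_\eps^nv\to0$, and (\ref{e:dynkin}) follows.

For the third bound, we may assume that $N\eps\le\delta\le1$ for a large constant $N$. Take $\phi=\delta e^{-x_i/\delta}v$. Then $L\phi\ge c\delta^{-1}e^{-x_i/\delta}v-Cv$, and the first term absorbs the remainder $O(\eps|\phi|_3)$ if $N$ is large. On the boundary, $\LL\phi^{[2]}\ge-Cv/\eps$. We conclude by (\ref{e:dynkin}) and the first two bounds.
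\end{proof}

Reiman and Williams~\cite{rw} show that the regulator of a reflected Brownian motion does not charge the edges. We need a quantitative form of this property, valid for the QBD as well, and we follow their downward induction on sets of coordinates.

\begin{lemma}\label{t:edge}
There is $\gamma_0\in(0,1)$, depending only on $R$ and $\Sigma$, such that
\begin{gather}
K\big(v(r+\eps)^{-1-\gamma_0}\big)+\eps^{-1}K\big(v\ind_\partial(r+\eps)^{-\gamma_0}\big)\le Cv,\label{e:edge}\\
\E_x\int_0^\infty e^{-t}v(Z)\Big(r(Z)^{-1-\gamma_0}\ud t+r(Z)^{-\gamma_0}\sum_i\ud Y_i\Big)\le Cv(x).\label{e:edgeZ}
\end{gather}
\end{lemma}

\begin{proof}
For a set $\mathcal I$ of at least two coordinates and for $\delta>0$, define
\[
\rho=\rho_{\mathcal I}=\Big(\delta^2+\sum_{j\in\mathcal I}x_j^2\Big)^{1/2}+(1+\max_i|R_i|)\sum_{j\in\mathcal I}w_jx_j .
\]
If $i\in\mathcal I$, then $\sum_{j\in\mathcal I}w_jR_{ji}\ge1$, and so $R_i\cdot\nabla\rho\ge1$. Also, $|D^k\rho|\le C\rho^{1-k}$, and ${\rm tr}(\Sigma D^2\rho)\ge c/\rho$ because $|\mathcal I|\ge2$. Hence ${\rm tr}(\Sigma D^2\rho^{1-\gamma_0})\ge c\rho^{-1-\gamma_0}$ if $\gamma_0$ is small.

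Let $\psi$ be smooth and nondecreasing on $(0,\infty)$, equal to $t^{1-\gamma_0}$ for $t\le1$ and constant for $t\ge2$. Put $\phi=\psi(\rho)v$ and $v_{\mathcal I}=v\rho^{-\gamma_0}$. With constants independent of $\delta$,
\begin{gather*}
L\phi\ge c\,v_{\mathcal I}/\rho-Cv,\qquad R_i\cdot\nabla\phi\ge c\,v_{\mathcal I}-Cv\quad(i\in\mathcal I),\\
|D^k\phi|\le C(v_{\mathcal I}\rho^{1-k}+v)\quad(1\le k\le3).
\end{gather*}
Take $\delta=N\eps$. Since $\eps/\rho\le1/N$, the remainders in (\ref{e:two}) are absorbed for a large constant $N$, and
\[
\LL\phi^{[2]}\ge c\,\frac{v_{\mathcal I}}{\rho}\,\ind[b=\emptyset]+\frac c\eps\,v_{\mathcal I}\,\ind[\emptyset\ne b\subseteq\mathcal I]-\frac C\eps\,v_{\mathcal I}\,\ind[b\not\subseteq\mathcal I]-Cv\Big(1+\frac{\ind_\partial}\eps\Big).
\]

We apply $K$ to this inequality. The left side and the last term give $O(v)$ by Lemma~\ref{t:boundary}. The third term is absent if $\mathcal I=\{1,\dots,d\}$. For other sets, $v_{\mathcal I}=v_{\mathcal I\cup b}$ at the current state, so the third term is controlled by the second terms of strictly larger sets. By downward induction on $|\mathcal I|$, all terms give $O(v)$. Since $v_{\mathcal I}/\rho\le v_{\mathcal I}/\eps$, the sets with two elements yield (\ref{e:edge}).

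For (\ref{e:edgeZ}), we use It\^o's formula for $e^{-t}\phi(Z(t))$ in place of (\ref{e:two}) and (\ref{e:dynkin}). The first function in the proof of Lemma~\ref{t:boundary} gives $\E_x\int_0^\infty e^{-t}v(Z)\,\ud Y_i\le Cv(x)$. The same induction then applies for every $\delta>0$, and we let $\delta\to0$.
\end{proof}

The last lemma of this section averages out the phase, first in the interior and then on a face.

\begin{lemma}\label{t:average}
Let $\|\phi\|_{1,v}\le1$ and let $\vc y$ be a fixed vector.
\begin{itemize}
\item[(a)] If $\vc\mu\vc y=0$, then $\|K(\vc y\phi)\|_v\le C\eps$.
\item[(b)] If $\vc p_i\vc y=0$ and $\phi$ vanishes on $S_j$ for all $j\ne i$, then $\|K(\ind[q_i=0]\vc y\phi)\|_v\le C\eps^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $F=\eps^2(I-A)^\#\vc y\,\phi$. Then $\LL F=-\vc y\phi+O(\eps v+v\ind_\partial)$, and Lemma~\ref{t:boundary} applies.

For (b), we use the first passage formula of \cite[Section 3]{dll} and define $\vc z_n=G_i^n(I-P_i^*)^\#\vc y$. Although the QBD of the face is null recurrent, direct substitution shows that
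\[
\vc z_0=\vc y+\hat B_0\vc z_0+\hat B_1\vc z_1,\qquad\vc z_n=\hat A_{-1}\vc z_{n-1}+\hat A_0\vc z_n+\hat A_1\vc z_{n+1}\quad(n\ge1).
\]
After subtracting the same multiple of $\vone$ from every $\vc z_n$, we have $|\vc z_n|\le Ce^{-cn}$ by Lemma~\ref{t:face}. Take $F=\eps^2\vc z_{q_i}\phi$. As $\phi$ vanishes on the other faces,
\[
\LL F=-\ind[q_i=0]\vc y\phi+O(\eps ve^{-cq_i}).
\]
By Lemma~\ref{t:boundary}, $K(ve^{-cq_i})\le C\eps v$ and $K\LL F=O(\eps^2v)$.
\end{proof}

\section{Deviation matrix}\label{s:dev}

We need to invert $I-K$ uniformly in $\eps$. A rough comparison with $U$ is sufficient for that purpose.

\begin{lemma}\label{t:rough}
One has $\|Kg-Ug\|_v\le C\eps^{1/4}\|g\|_{1,v}$.
\end{lemma}

\begin{proof}
Let $\|g\|_{1,v}\le1$ and $f=Ug$. In the definition of $f^{[2]}$, omit the term $\vc u_2$ at boundary states. By Theorem~\ref{t:hess} and (A2), $\vc\xi_1^b(\nabla)f=0$ at every state. Thus (\ref{e:taylor}) with $n=1$ gives $\LL f^{[2]}=O(v)$ everywhere.

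If $\min_ix_i>\sqrt\eps$, the interior Schauder estimate bounds the H\"older seminorm of order $1/2$ of $D^2f$ near $x$ by $Cv\eps^{-1/4}$. Hence $D^2f$ varies by $O(\eps^{1/4}v)$ over one step, and Taylor's formula gives $\LL f^{[2]}=Lf+O(\eps^{1/4}v)$. Altogether,
\[
(I-\LL)f^{[2]}=g+O\big(\eps^{1/4}v+v\,\ind[\min_ix_i\le\sqrt\eps\,]\big).
\]
We apply $K$ and use Lemma~\ref{t:boundary}.
\end{proof}

\begin{theorem}\label{t:dev}
The QBD has a unique stationary distribution $\vpi_\eps$, and
\begin{equation}\label{e:gap}
\vpi_\eps v\le C,\qquad\|K^nF-\vpi_\eps F\|_v\le Ce^{-cn}\|F\|_v .
\end{equation}
If $\|\vc g\|_v<\infty$, then (\ref{e:poisson}) has exactly one solution with $\|\vc h\|_v<\infty$ and $\vpi_\eps\vc h=0$. It is given by $\omega=\vpi_\eps\vc g$ and $\vc h=\DD_\eps\vc g$, where
\[
\DD_\eps=\eps^{-2}\sum_{n\ge1}(K^n-\vone\vpi_\eps)
\]
is the deviation matrix. Finally, for functions on $S$,
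\begin{equation}\label{e:roughpi}
|\vpi_\eps g-\nu g|\le C\eps^{1/4}\|g\|_{1,v}.
\end{equation}
\end{theorem}

\begin{proof}
Take $n$ as in Lemma~\ref{t:erg}. Since $K^n-U^n=\sum_{l<n}K^l(K-U)U^{n-1-l}$, we have $K^nv\le U^nv+C\eps^{1/4}v\le v/2+C$. To apply Harris's theorem, it is now enough to show that the rows of $K^2$ overlap, uniformly in $\eps$, on bounded sets of $x$.

Take two states in such a set. By Lemma~\ref{t:rough}, the law of the scaled level after one step of $K$ is within Wasserstein distance $C\eps^{1/4}$ of $U(x,\cdot)$. By Lemma~\ref{t:erg}, the two steps can thus be coupled so that, with probability at least $c$, both scaled levels are within $C\eps^{1/4}$ of a common point of $[1,2]^d$. We show that the rows of $K$ at two such states are at total variation distance $o(1)$.

Let the transitions occur at the epochs of a Poisson process of rate one, so that $K$ is the law at an exponential time of mean $\eps^{-2}$. Put $t=\lceil\eps^{-7/4}\rceil$. With probability tending to one, the exponential time exceeds $t$, and the boundary is not reached before $t$. The latter holds because $Q+\zeta(J)$ has bounded steps of mean $O(\eps)$ in the interior. It remains to compare two free chains at time $t$, whose initial levels satisfy $|q-q'|\le C\eps^{-3/4}$.

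By (A1), each unit interval of the free chain may be declared a {\em reset} with a fixed positive probability, independently of the past. In a reset, the phase becomes $1$ and the level receives an independent increment, uniform on $\{0,1\}^d$. Give both chains the same reset times and, after the first reset, the same other moves. Condition on everything except the increments of the resets. If there are $N\ge1$ resets, the two phases agree, and the two levels are translates of a vector of independent binomial variables with parameters $(N,1/2)$. The relative shift has mean length at most $|q-q'|+C$, and $N\ge ct$ except with exponentially small probability. The distance is therefore at most $C(1+|q-q'|)/\sqrt t$, which tends to zero.

This proves (\ref{e:gap}), as $K$ and $P_\eps$ have the same invariant laws. By (\ref{e:dynkin}), equation (\ref{e:poisson}) is equivalent to $(I-K)\eps^2\vc h=K(\vc g-\omega\vone)$, which gives the claim about $\DD_\eps$.

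Finally, $f=\sum_{n\ge1}U^n(g-\nu g)$ satisfies $f=U(f+g-\nu g)$ and $\|f\|_{1,v}\le C\|g\|_v$. By Lemma~\ref{t:rough}, $K(f+g-\nu g)-f=O(\eps^{1/4}\|g\|_{1,v}v)$. Multiplying by $\vpi_\eps$ gives (\ref{e:roughpi}).
\end{proof}

\section{Perturbation analysis}\label{s:pert}

In a regular perturbation, the derivative of the stationary reward is found by applying the perturbation of the transition matrix to the solution of Poisson's equation, and taking the stationary mean \cite[Section 5]{dll}. Heavy traffic is a singular perturbation. We show that the same rule holds, provided that the perturbation is taken to be $L_1$ in the interior and $M_i$ on the faces.

For an admissible $g$, with $h_0$ as in Corollary~\ref{t:h0}, define
\[
W(x)=\E_x\int_0^\infty e^{-t}\Big(L_1h_0(Z)\,\ud t+\sum_iM_ih_0(Z)\,\ud Y_i\Big).
\]
By (\ref{e:higher}) and (\ref{e:edgeZ}), $\|W\|_v<\infty$. We put
\begin{equation}\label{e:nuprime}
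\nu'g=\nu W=\nu(L_1h_0)+\sum_i\nu_i(M_ih_0).
\end{equation}
Since $h_0$ is itself admissible, $\nu'h_0$ is defined in the same way, and we put
\[
h_1=\sum_{n\ge0}U^n(W-\nu W)-\nu'h_0 .
\]
Thus $h_1$ is the probabilistic solution of
\[
Lh_1=\nu'g-L_1h_0,\qquad R_i\cdot\nabla h_1=-M_ih_0\ \mbox{ on }S_i,\qquad\nu h_1=-\nu'h_0 .
\]

\begin{theorem}\label{t:main}
Assume (A1)--(A3). There is $\gamma>0$, depending only on $R$ and $\Sigma$, such that for every admissible $g$
\begin{align}
\vpi_\eps g&=\nu g+\eps\,\nu'g+O(\eps^{1+\gamma}),\label{e:main1}\\
\eps^2\DD_\eps g\,(q,j)&=h_0(x)+\eps\big(\zeta(j)\cdot\nabla h_0(x)+h_1(x)\big)+O(\eps^{1+\gamma}v(x)),\label{e:main2}
\end{align}
uniformly over all states $(q,j)$, where $x=\eps q$.
\end{theorem}

\begin{proof}
We take $\gamma=\gamma_0/12$ and $\delta=\eps^{1/12}$, so that $\delta^{\gamma_0}=\eps^\gamma$ and $\eps^{1/4}\delta^{-2}\le\eps^\gamma$.

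{\em The residual.} Let $F_0=h_0^{[3]}$, where the terms $\vc u_2$ and $\vc u_3$ are omitted at states with $r=0$. All other states have $r\ge\eps$, so $F_0=h_0^{[1]}+O(\eps^2v)$ by (\ref{e:higher}). Define
\[
\mathcal E=\LL F_0+g-\nu g .
\]
As in Lemma~\ref{t:rough}, $\mathcal E=O(v)$ everywhere. Where $r\ge4\sqrt d\,\eps$, at most one level is zero. There we use (\ref{e:taylor}), with $n=3$ in the interior and $n=2$ on a face, and obtain
\begin{equation}\label{e:res}
\mathcal E=\eps L_1h_0+\sum_i\ind[q_i=0]\big(\vc\xi_2^{\{i\}}(\nabla)-\vone L\big)h_0+O\Big(\frac{\eps^2v}{r^2}+\frac{\eps v}r\,\ind_\partial\Big).
\end{equation}
In particular, $|\mathcal E|\le Cv(\eps/(r+\eps)+\ind_\partial)$ at every state. We claim that
\begin{equation}\label{e:claim}
K\mathcal E=\eps W+O(\eps^{1+\gamma}v).
\end{equation}

{\em The edges.} Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
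\[
\chi(x)=\prod_{i<j}\chi_0\big((x_i+x_j)/\delta\big),\qquad\chi_i(x)=\chi(x)\big(1-\chi_0(4x_i/\delta)\big)\quad(1\le i\le d).
\]
Then $\chi_i=\chi$ on $S_i$, and $\chi_i$ vanishes near all other faces. Since $1-\chi$ is supported on $\{r\le2\delta\}$, (\ref{e:edge}) gives
\[
K|(1-\chi)\mathcal E|\le C\eps\delta^{\gamma_0}v .
\]
On the support of $\chi$ we have $r\ge\delta$. By Lemma~\ref{t:boundary}, the remainder in (\ref{e:res}) therefore contributes $O(\eps^2\delta^{-2}v)$ to $K(\chi\mathcal E)$.

{\em The phases on a face.} By (\ref{e:M}), every coefficient of the polynomial $\vc\xi_2^{\{i\}}(s)-L(s)\vone-M_i(s)\vc y_i$ is annihilated by $\vc p_i$. We apply Lemma~\ref{t:average}(b) to the products of $\chi_i$ with the derivatives of $h_0$ of order at most two. These have norm $\|\cdot\|_{1,v}$ at most $C/\delta$. Together with the previous step, this yields
\begin{equation}\label{e:step}
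\eps^{-1}K\mathcal E=K(\chi L_1h_0)+\eps^{-1}K\mathcal B+O(\eps^\gamma v),\qquad\mathcal B=\sum_i\ind[q_i=0]\,\vc y_i\,\chi M_ih_0 .
\end{equation}

{\em The position on a face.} Define
\[
\phi=\sum_iR_{ii}^{-1}\,x_i\,\chi_i\,M_ih_0 .
\]
Then $R_i\cdot\nabla\phi=\chi M_ih_0$ on $S_i$, and $|D^k\phi|\le Cv\delta^{1-k}$ for $k\le3$ by (\ref{e:higher}). By (\ref{e:two}),
\[
\LL\phi^{[2]}=L\phi+\eps^{-1}\mathcal B+O(\eps\delta^{-2}v+\delta^{-1}v\ind_\partial),
\]
and Lemma~\ref{t:boundary} gives $\eps^{-1}K\mathcal B=K(\phi-L\phi)-\phi+O(\eps\delta^{-2}v)$.

The function $\tilde g=\chi L_1h_0+\phi-L\phi$ has $\|\tilde g\|_{1,v}\le C\delta^{-2}$. From (\ref{e:step}) and Lemma~\ref{t:rough} we obtain
\[
\eps^{-1}K\mathcal E=W_\delta+O(\eps^\gamma v),\qquad\mbox{where}\quad W_\delta=U\tilde g-\phi .
\]
By It\^o's formula for $e^{-t}\phi(Z(t))$,
\[
W_\delta(x)=\E_x\int_0^\infty e^{-t}\chi(Z)\Big(L_1h_0(Z)\,\ud t+\sum_iM_ih_0(Z)\,\ud Y_i\Big).
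\]
Hence $\|W-W_\delta\|_v\le C\delta^{\gamma_0}$ by (\ref{e:edgeZ}), and (\ref{e:claim}) is proved.

{\em Conclusion.} We have $h_1=W-\nu'g+Uh_1$. By Theorem~\ref{t:hess}, $\|Uh_1\|_{1,v}\le C$ and $\|W_\delta\|_{1,v}\le C\delta^{-2}$. Therefore
\begin{equation}\label{e:split}
h_1=\tilde h_1+O(\eps^\gamma v),\qquad\mbox{with}\quad\|\tilde h_1\|_{1,v}\le C\delta^{-2}.
\end{equation}
By Lemma~\ref{t:rough}, $(K-U)h_1=O(\eps^\gamma v)$, so that $(I-K)h_1=W-\nu'g+O(\eps^\gamma v)$. By (\ref{e:dynkin}), $(I-K)F_0=K(g-\nu g)-K\mathcal E$. In view of (\ref{e:claim}), the function $F=F_0+\eps h_1$ satisfies
\begin{equation}\label{e:last}
(I-K)F=K(g-\nu g-\eps\nu'g)+O(\eps^{1+\gamma}v).
\end{equation}
Multiplying by $\vpi_\eps$ proves (\ref{e:main1}).

Next, $(I-K)\eps^2\DD_\eps g=K(g-\vpi_\eps g)$. We subtract (\ref{e:last}), and use (\ref{e:main1}) and (\ref{e:gap}), to find
\[
\eps^2\DD_\eps g=F-\vpi_\eps F+O(\eps^{1+\gamma}v).
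\]
It remains to evaluate $\vpi_\eps F$. Applying (\ref{e:main1}) to $h_0$ gives $\vpi_\eps h_0=\eps\nu'h_0+O(\eps^{1+\gamma})$. Since $\vc\mu\vc u_1=0$ and $\vpi_\eps K=\vpi_\eps$, Lemma~\ref{t:average}(a) gives $\vpi_\eps(\zeta\cdot\nabla h_0)=O(\eps)$. By (\ref{e:split}) and (\ref{e:roughpi}), $\vpi_\eps h_1=-\nu'h_0+O(\eps^\gamma)$. Thus $\vpi_\eps F=O(\eps^{1+\gamma})$, and (\ref{e:main2}) follows.
\end{proof}

The asymptotic variance of the sample mean of $g(\eps Q_n)$ is
\[
\sigma_\eps^2=2\vpi_\eps\big((g-\vpi_\eps g)\,\DD_\eps g\big)-\vpi_\eps\big((g-\vpi_\eps g)^2\big)
\]
(Meyn and Tweedie~\cite[Section 17.4]{mt}). Its Brownian approximation is used to plan simulations by Whitt~\cite{whitt} and Asmussen~\cite{asm92}. We obtain that approximation together with its first correction.

\begin{corollary}\label{t:var}
Let $g$ be admissible for some exponent $a\le a_0/2$, and let $\bar g=g-\nu g$. Then
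\[
\eps^2\sigma_\eps^2=2\nu(\bar gh_0)+2\eps\big(\nu'(\bar gh_0)+\nu(\bar gh_1)\big)+O(\eps^{1+\gamma}).
\]
\end{corollary}

\begin{proof}
As $\vpi_\eps\DD_\eps g=0$, we have $\eps^2\sigma_\eps^2=2\vpi_\eps(\bar g\,\eps^2\DD_\eps g)+O(\eps^2)$. We insert (\ref{e:main2}) and work with the weight $v^2$. The function $\bar gh_0$ is admissible for that weight, so (\ref{e:main1}) applies to it. By Lemma~\ref{t:average}(a), $\vpi_\eps(\bar g\,\zeta\cdot\nabla h_0)=O(\eps)$. By (\ref{e:split}) and (\ref{e:roughpi}), $\vpi_\eps(\bar gh_1)=\nu(\bar gh_1)+O(\eps^\gamma)$.
\end{proof}

\section{Application to networks of queues}\label{s:appl}

Consider $d$ single-server stations, fed by independent Markovian arrival processes with irreducible phase generators. The service times are of phase type, with irreducible representations. Customers are routed by a substochastic matrix $\Pi$ of spectral radius less than one. Let $\alpha$ be the vector of external arrival rates, let $R=I-\Pi^{\rm T}$, and assume that the throughputs $\lambda=R^{-1}\alpha$ are strictly positive. We scale the service times at station $i$ so that the service rate is $\lambda_i+\eps\theta_i$, with $\theta_i>0$.

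An idle server holds the initial phase of its next service. We choose the unit of time so that the process can be uniformized at rate one. This gives a chain of the form (\ref{e:P}), with the same stationary distribution as the network.

\begin{proposition}\label{t:network}
The network satisfies (A1)--(A3), so that Theorem~\ref{t:main} and Corollary~\ref{t:var} apply. In particular, its stationary mean queue lengths are
\[
\E[Q_i]=\eps^{-1}\nu(x_i)+\nu'(x_i)+O(\eps^\gamma),\qquad1\le i\le d .
\]
\end{proposition}

\begin{proof}
In continuous time, the free chain is a superposition of independent components, one for each arrival process and one for each server. Their mean drifts are $\alpha_ie_i$ and $-(\lambda_i+\eps\theta_i)R_i$. The sum is $-\eps R\theta$, as required in (A1) and (A3).

At $\eps=0$, the vector $\zeta$ is the sum of the corresponding vectors for the components. After this correction, each component has its mean drift in every phase. At a boundary state the servers in $b$ are frozen, and so (A2) holds with $\vc y_i^b=\lambda_i\vone$.

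It remains to verify irreducibility. The displacements along closed paths of the phase process, from a given phase, form a semigroup. It is a group because the mean drift is zero. It contains $e_j-e_i$ whenever $\Pi_{ij}>0$, and $-e_i$ whenever customers may leave from station $i$. These vectors generate $\mathbb Z^d$, since every station leads to an exit.
\end{proof}

The constant $\nu'(x_i)$ is the network analogue of Siegmund's constant, with the matrices $G_i$ in the role of the ladder height distribution. The operators in (\ref{e:nuprime}) are obtained from the finite computations (\ref{e:rec}) and (\ref{e:M}). The Brownian quantities $\nu$, $\nu_i$ and $h_0$ must in general be computed numerically.

We have not tried to optimize $\gamma$. The following example shows, however, that the remainder in (\ref{e:main1}) need not be $O(\eps^2)$, nor $O(\eps^{1+\gamma})$ for any universal $\gamma$.

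Take $d=2$, $m=1$, $p=1/8$ and $0<\varrho<1$. The free chain makes the steps $\pm(1,1)$ with probability $\varrho p$ each, the steps $e_1$ and $e_2$ with probability $(1-\varrho)p$ each, and the steps $-e_1$ and $-e_2$ with probability $(1-\varrho)p+\eps$ each. Otherwise, it does not move. At the boundary, a coordinate that would become negative stays at zero. In addition, at the origin the probability of the step $e_1$ is increased by $p$. Assumptions (A1)--(A3) hold with $R=I$ and $\theta=(1,1)$.

For $g(x)=x_1$, we find $\nu g=p$ and $h_0=x_1^2/2$ up to a constant. Moreover, $L_1h_0=1/2$, $M_1h_0=-1/2$ on $S_1$, and $M_2h_0=0$ on $S_2$. As $\nu_1$ has mass one, $\nu'g=0$.

\begin{proposition}\label{t:sharp}
In this example,
\[
\vpi_\eps g-\nu g-\eps\nu'g=\eps^{\kappa+o(1)},\qquad\mbox{where}\quad\kappa=\frac{\pi}{\arccos(-\varrho)} .
\]
The exponent $\kappa$ takes every value in $(1,2)$ as $\varrho$ varies.
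\end{proposition}

\begin{proof}
By the balance equations for $Q_1$, its conditional distribution given $Q_1\ge1$ is geometric with mean $(p+\eps)/\eps$, and $(p+\eps)\P[Q_1\ge1]=p+p\,\vpi_\eps(0,0)$. Therefore
\[
\vpi_\eps g=\eps\E[Q_1]=p+p\,\vpi_\eps(0,0).
\]
The extra transition at the origin changes the mean return time to the origin by a bounded factor. Without it, each coordinate follows Lindley's recursion. Thus $\vpi_\eps(0,0)$ is comparable to $\P_\eps[\tau=\infty]$, where $\tau$ is the first time at which the free chain, started at the origin, has a positive coordinate.

A linear change of variables which makes the covariance equal to the identity maps the quadrant onto a wedge of angle $\arccos(-\varrho)$. By Denisov and Wachtel~\cite[Theorems 1 and 3]{dw}, the walk with $\eps=0$ satisfies $\P_0[\tau>n]\sim cn^{-\kappa/2}$. Furthermore, given $\tau>n$, its position divided by $\sqrt n$ converges to a law with a positive density on the negative quadrant.

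Take $n=\lceil\eps^{-2}\rceil$. The walk with parameter $\eps$ can be coupled below the walk with parameter $0$. With probability at least $c\eps^\kappa$, it therefore survives until time $n$ and has both coordinates below $-1/\eps$. From there, each coordinate ever becomes positive with probability at most $(p/(p+\eps))^{1/\eps}<1/4$. Hence $\P_\eps[\tau=\infty]\ge c\eps^\kappa$.

Conversely, the likelihood ratio of one step has mean one and is $1+O(\eps)$. The likelihood ratio of $n$ steps thus has bounded moments of every order. By H\"older's inequality, $\P_\eps[\tau>n]\le C_\delta\P_0[\tau>n]^{1-\delta}$ for every $\delta\in(0,1)$, which gives the upper bound.
\end{proof}

\end{document}
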